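# A Criterion for Lax Pairs in the Dynamics of a Shearable and Extensible Elastic Rod

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the moduli for which the geometrically exact equations of a uniform rod with positive quadratic energies can have a Lax pair. Unless the coupling modulus vanishes and the shear and extension moduli are all equal, the local conservation laws form a finite-dimensional space. In that case no nontrivial irreducible Lax pair, of any matrix size or differential order, has a non-removable pole in its spectral parameter. The condition on the moduli is sharp, and the criterion extends to every Lie group.

## I. INTRODUCTION

Consider a rod that can bend, twist, shear and stretch, moving according to the Simo-Marsden-Krishnaprasad (SMK) equations [1]. Shi, McClain and Hearst [2], who use this rod as a model of DNA, embedded the SMK equations in a family of the form

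$$\partial_tU-\partial_sV+[U,V]=0. \tag{1.1}$$

Their parameter $\lambda$ occurs in the resulting equations of motion. The rod is recovered only as $\lambda\to0$, where no parameter remains, so the integrability of the rod itself is not decided.

Later work has supplied sufficient conditions. Holm and Ivanov [3] found a Lax pair for the SMK equations with special constitutive relations dictated by an ansatz quadratic in $\lambda$. On semisimple groups the same construction gives indefinite Hamiltonians [4]. When there is only one wave speed, the $SO(3)$ analog of the rod has Cherednik's elliptic Lax pair [5], and Sochen [6] studied pairs linear in the fields for other groups. The classical conservation laws of rods were given by Maddocks and Dichmann [7]. For the planar inextensible rod, Coleman and Xu [8] gave numerical evidence against integrability.

In this paper we prove a necessary condition that involves no ansatz for $U$ and $V$, and we show that it is sharp. It allows arbitrary anisotropy, coupling and intrinsic strains, as well as coincident wave speeds.

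Several tools are borrowed. Resonant amplitudes as obstructions to conservation laws are due to Zakharov and Schulman [9], and we use them in the symbolic form of [10]. Equation (2.3) is the doubled form of a sigma model used by Klimčík and Ševera [11]. Appendix A adapts the characteristic Lie algebras of Shabat and Yamilov [12]. Section IV uses Marvan's characteristic element [13] and the standard derivation of conservation laws by formal diagonalization [14].

## II. THE SMK EQUATIONS AS A SYSTEM OF INTERACTING WAVES

In the director frame, let $u=(\Omega,\Gamma)$ be the strains, $v=(\omega,\gamma)$ the velocities, $(M,P)$ the stresses and $(m,p)$ the momenta. The SMK equations are

$$\Omega_t+\omega\times\Omega=\omega_s,\qquad \Gamma_t+\omega\times\Gamma=\gamma_s+\Omega\times\gamma, \tag{2.1a}$$

$$p_t+\omega\times p=P_s+\Omega\times P, \tag{2.1b}$$

$$m_t+\omega\times m+\gamma\times p=M_s+\Omega\times M+\Gamma\times P. \tag{2.1c}$$

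We take the elastic energy $E=\frac12\mathcal K(u-\bar u,u-\bar u)$ of [2, Eq. (4.2)] and the kinetic energy $H=\frac12\mathcal M(v,v)$. Thus $(M,P)=\mathcal K(u-\bar u)$ and $(m,p)=\mathcal Mv$, where

$$\mathcal K=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},\qquad \mathcal M=\begin{pmatrix}I&0\\0&\rho\mathbf 1\end{pmatrix}. \tag{2.2}$$

Both matrices are constant and positive definite. The intrinsic strain $\bar u=(\bar\Omega,\bar\Gamma)$ is any constant.

The vectors $u,v$ belong to $\mathfrak g=\mathfrak{se}(3)$. In what follows $\mathfrak g$ may be any finite-dimensional real Lie algebra, and $\mathcal M,\mathcal K:\mathfrak g\to\mathfrak g^*$ any positive definite forms. Write $(a\cdot\mu)(b)=-\mu([a,b])$, and give $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ the bracket and invariant form

$$[(a,\mu),(a',\mu')]=([a,a'],\,a\cdot\mu'-a'\cdot\mu),\qquad \langle(a,\mu),(a',\mu')\rangle=\mu(a')+\mu'(a).$$

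Put $J=(u,\mathcal Mv)$, $\bar J=(\bar u,0)$ and $\Lambda(a,\mu)=(\mathcal M^{-1}\mu,\mathcal Ka)$. Then (2.1) reads

$$J_t=\Lambda J_s+Q(J),\qquad Q(J)=[J,\Lambda(J-\bar J)]. \tag{2.3}$$

The operator $\Lambda$ is symmetric, and its eigenvalues are the wave speeds. With $\mathfrak g_c=\ker(\mathcal K-c^2\mathcal M)$, its eigenspaces are

$$\mathfrak d_c=\{a^c=(a,c\mathcal Ma):a\in\mathfrak g_c\}.$$

They are mutually orthogonal, and the form is definite on $\mathfrak d_c$, with the sign of $c$. Let $\Pi_c$ be the projection on $\mathfrak d_c$. Time reversal $\tau(a,\mu)=(a,-\mu)$ is an automorphism that reverses the form and sends $a^c$ to $a^{-c}$.

The polarization of the quadratic part of $Q$ is

$$q(e,e')=(y-x)[e,e']\qquad(e\in\mathfrak d_x,\ e'\in\mathfrak d_y).$$

The form $T(e,e',e'')=\langle[e,e'],e''\rangle$ is alternating, and

$$T(a^x,b^y,d^z)=xf_1+yf_2+zf_3, \tag{2.4}$$

where $f_1=\mathcal M([b,d],a)$, $f_2=\mathcal M([d,a],b)$ and $f_3=\mathcal M([a,b],d)$.

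We call a nonzero subspace $W\subset\mathfrak d_c$ a **free family** if

$$[W,\mathfrak d_x]\subset W+\mathfrak d_x\quad\text{for every speed }x\ne c. \tag{2.5}$$

Taking orthogonal complements in $\mathfrak d_c$, we see that a system with no free family has the following property.

**(G)** Suppose a subspace $\mathfrak n\subset\mathfrak d_c$ contains $\Pi_c[\mathfrak d_x,\mathfrak d_y]$ whenever $c,x,y$ are distinct, and contains $\Pi_c[\mathfrak d_x,\mathfrak n]$ whenever $x\ne c$. Then $\mathfrak n=\mathfrak d_c$.

Let $J_k=\partial_s^kJ$ have weight $k+1$. Let $D_s,D_t$ be the total derivatives on solutions of (2.3), and put $D_c=D_t-cD_s$. A *conserved density* is a function $h$ of finitely many $J_k$, smooth or holomorphic on some box, such that $D_th$ is a total $s$-derivative. Two densities are *equivalent* if they have the same variational derivative.

A *Lax pair* is a solution $U,V$ of (1.1) with values in a complex simple Lie algebra $\mathfrak s$, meromorphic in finitely many $J_k$ and in $\lambda$. Here $\lambda$ is a local coordinate at any point of the spectral curve. A semisimple algebra such as $\mathfrak{so}(4,\mathbb C)$ is treated factor by factor.

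Let $\mathbb L$ be the field generated by the $J_k$, the entries of $U,V$, and their partial derivatives. The operators $\nabla_s=D_s-\operatorname{ad}U$ and $\nabla_t=D_t-\operatorname{ad}V$ commute on $\mathfrak s\otimes\mathbb L$. We call the pair **proper** if:

(i) its characteristic element $\chi=\sum_k(-\nabla_s)^k\,\partial U/\partial J_k$ is nonzero;

(ii) no subspace of $\mathfrak s\otimes\mathbb L$, other than $0$ and the whole space, is invariant under both operators; and

(iii) at least one of the operators has a pole at $\lambda=0$ in every basis of $\mathfrak s\otimes\mathbb L$.

Without (i), the spectral data do not depend on the rod. Condition (ii) is the usual irreducibility, which excludes triangular pairs assembled from conservation laws. Condition (iii) says that the pole cannot be gauged away.

**Theorem 1.** *If (2.3) has no free family, then for every $\bar u$:*

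*(a) every conserved density is equivalent to a polynomial of weight at most 3;*

*(b) there is no proper Lax pair.*

*If (2.3) has a free family and $\bar u=0$, then it has a proper Lax pair and infinitely many independent conserved densities.*

**Theorem 2.** *The rod (2.1)–(2.2) has a free family if and only if*

$$B=0\quad\text{and}\quad C\text{ is a multiple of the identity}. \tag{2.6}$$

*Hence (a) and (b) hold for all other rods. If (2.6) fails and at most one of the positive wave speeds is repeated, the conserved densities are spanned, up to equivalence, by the energy $E+H$, the pseudomomentum $m\cdot\Omega+p\cdot\Gamma$, and the components of $m$ along common axes of rotational symmetry of $E$ and $H$.*

## III. CONSERVATION LAWS OF THE SMK EQUATIONS

We assume that there is no free family and prove Theorem 1(a). By Appendix A, every conserved density is equivalent to a polynomial, which we may take to be real. The term of (2.3) containing $\bar J$ has lower weight than the others. The part of highest weight of a polynomial density is therefore conserved for $\bar J=0$.

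So let $\bar J=0$, and let $h$ be a conserved density, homogeneous of weight $n+1\ge2$, which is not a total derivative. We must show that $n\le2$.

### Step 1. Symbols

A *wave* is a pair $(e_i,k_i)$, where $e_i$ lies in the complexification of some $\mathfrak d_{c_i}$ and $k_i$ is a number. Its frequency is $\nu_i=c_ik_i$. We write $k_{il}=k_i+k_l$, $\nu_{il}=\nu_i+\nu_l$ and $q_{il}=q(e_i,e_l)$.

Substitute $J=\sum_{i=1}^j\epsilon_ie_i\exp(k_is)$ in $h$, with $\sum k_i=0$, and let $h_j$ be the coefficient of $\epsilon_1\cdots\epsilon_j$. This symbol is symmetric, multilinear in the $e_i$ and polynomial in the $k_i$. It vanishes exactly when the part of $h$ of degree $j$ is a total derivative. In particular $h_1=0$. Conservation of $h$ means

$$\Big(\sum_i\nu_i\Big)h_j+\sum_{i<l}h_{j-1}\big((q_{il},k_{il}),\text{ other waves}\big)=0. \tag{3.1}$$

Write $h_2((e,k),(e',-k))=k^{n-1}\langle Fe,e'\rangle$, so that $F^T=(-1)^{n-1}F$. By (3.1) with $j=2$, the operator $F$ preserves each $\mathfrak d_c$.

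### Step 2. The quadratic part is nonzero

Suppose that the first nonzero symbol is $h_j$, with $j\ge3$. By (3.1) it vanishes unless all its waves have one speed $c$. Let $\mathfrak n\subset\mathfrak d_c$ consist of the vectors whose insertion in $h_j$ always gives zero. We use (3.1) in degree $j+1$ twice.

First take $j-1$ arbitrary waves of speed $c$, and two waves $e,e'$ of distinct speeds $x,y\ne c$. The last two wave numbers can be chosen so that $\sum k_i=\sum\nu_i=0$. Only the term that merges $e$ with $e'$ survives, so $\Pi_c[e,e']\in\mathfrak n$.

Next take $j$ waves of speed $c$ and one wave $(e,0)$ of speed $x\ne c$. We obtain $\sum_ih_j(\dots,(\Pi_c[e,e_i],k_i),\dots)=0$, so $\Pi_c[e,\mathfrak n]\subset\mathfrak n$.

By (G), $h_j=0$, a contradiction. Hence $F\ne0$.

### Step 3. Three waves

The density $h\circ\tau$ is also conserved. We may thus assume $h\circ\tau=\pm h$, so that $\tau F\tau=\varepsilon F$ with $\varepsilon=\pm1$. For $c>0$ define $\Phi$ on $\mathfrak g_c$ by

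$$Fa^c=c^{n/2}(\Phi a)^c,\qquad Fa^{-c}=\varepsilon c^{n/2}(\Phi a)^{-c}.$$

The operator $\Phi$ is symmetric or skew for $\mathcal M$, so $F$ is diagonalizable over $\mathbb C$. Scale $h$ so that $\Phi$ has norm 1 on $\mathfrak g$. Fix $c>0$ such that $S=\mathfrak g_c\cap\ker(\Phi^T\Phi-1)$ is nonzero, and let $S'$ be the orthogonal complement of $S$ in $\mathfrak g_c$.

The eigenvalues of $F$ on $\mathfrak d_x$ have modulus at most $|x|^{n/2}$. Equality holds on $S^{\pm c}$, and the inequality is strict on $S'^{\pm c}$. We shall show that, for $n\ge3$, $S^c$ is a free family.

Let $Fe_i=F_ie_i$. In (3.1) with $j=3$, take $k_1=c_3-c_2$ and cyclically. Then $\sum\nu_i=0$, and

$$\big[F_1(c_3-c_2)^n+F_2(c_1-c_3)^n+F_3(c_2-c_1)^n\big]\,T(e_1,e_2,e_3)=0. \tag{3.2}$$

With speeds $(c,c,x)$ this gives

$$T(S^c,S'^c,\mathfrak d_x)=0\qquad(x\ne c). \tag{3.3}$$

From now on let $n\ge3$. Take speeds $(c,-c,x)$ with $0<x\ne c$, and let $e_1\in S^c$. Since $(x+c)^2=(x-c)^2+4xc$, we have

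$$(x+c)^n>|x-c|^n+(2\sqrt{xc})^n.$$

The first term in the bracket of (3.2) therefore dominates, and $T(a^c,b^{-c},d^x)=0$ for $a\in S$, $b\in\mathfrak g_c$, $d\in\mathfrak g_x$.

The same holds with $d^{-x}$. If $b\in S$, apply $\tau$ and exchange $a$ with $b$. If $b\in S'$, use (3.3), the linearity of (2.4) in the speeds, and the identity

$$(c,-c,-x)=(c,-c,x)+(c,c,-x)-(c,c,x).$$

Thus

$$T(S^c,\mathfrak d_{-c},\mathfrak d_x)=0\qquad(x\ne\pm c). \tag{3.4}$$

Equations (3.3), (3.4) and their images under $\tau$ give

$$[S^c,S^{-c}]\subset S^c+S^{-c}. \tag{3.5}$$

Finally take speeds $(c,cr,c/r)$ with $0<r\ne1$. The first term of (3.2) dominates again, because $|r-r^{-1}|>2|r^{1/2}-r^{-1/2}|$. Hence

$$T(S^c,\mathfrak d_{cr},\mathfrak d_{c/r})=0. \tag{3.6}$$

### Step 4. Four waves

Take four waves, eigenvectors of $F$, with $\sum k_i=\sum\nu_i=0$ and all $k_i,k_{il}$ nonzero. Let $R_{il}$ be the inverse of $\nu_{il}-k_{il}\Lambda$ on its range, and zero on its kernel. We assume that each $q_{il}$ lies in the corresponding range.

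Equation (3.1) with $j=3$ gives

$$\begin{aligned}h_3\big((q_{12},k_{12}),(e_3,k_3),(e_4,k_4)\big)={}&k_{12}^{n-1}\langle FR_{12}q_{12},q_{34}\rangle\\&+F_3k_3^{n-1}\langle e_3,q(e_4,R_{12}q_{12})\rangle\\&+F_4k_4^{n-1}\langle e_4,q(e_3,R_{12}q_{12})\rangle.\end{aligned}$$

Insert this in (3.1) with $j=4$. The first terms cancel between complementary pairs, since $k_{34}=-k_{12}$, $R_{34}=-R_{12}$ and $F^T=(-1)^{n-1}F$. There remains $\sum_iF_ik_i^{n-1}\mathcal A_i=0$, where

$$\mathcal A_4=\sum_{\mathrm{cyc}(123)}\langle e_4,[e_3,(\Lambda-c_3)R_{12}q_{12}]\rangle \tag{3.7}$$

and the other $\mathcal A_i$ are obtained by permutation.

Put $g_3=\langle[e_1,e_2],[e_3,e_4]\rangle$, and define $g_1,g_2$ by cycling $1,2,3$. The Jacobi identity gives $g_1+g_2+g_3=0$. From

$$k_{12}(\Lambda-c_3)=k_4(c_3-c_4)-(\nu_{12}-k_{12}\Lambda)$$

we find

$$\frac{\mathcal A_4}{k_4}=\sum_{\mathrm{cyc}(123)}\frac{\langle q_{34},R_{12}q_{12}\rangle}{k_{12}}+\sum_{\mathrm{cyc}(123)}\frac{(c_2-c_1)g_3}{k_{12}k_4}.$$

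The first sum is symmetric in all four waves. Exchanging waves 3 and 4 sends $(g_1,g_2,g_3)$ to $-(g_2,g_1,g_3)$. Using $\sum k_i=\sum\nu_i=0$, we get

$$\frac{\mathcal A_4}{k_4}-\frac{\mathcal A_3}{k_3}=\frac{c_1-c_2}{k_3k_4}(g_1+g_2+g_3)=0.$$

All the ratios $\mathcal A_i/k_i$ are therefore equal, and

$$\Big(\sum_iF_ik_i^n\Big)\mathcal A_4=0. \tag{3.8}$$

### Step 5. Scattering on two opposite waves

Let $\mathfrak d'$ be the sum of the $\mathfrak d_x$ with $x\ne\pm c$. Label these spaces by $\xi=(c+x)/(c-x)$. Then $\xi\ne0,\pm1$, positive speeds have $|\xi|>1$, and reversing a speed inverts its label. Let $\Pi^\xi$ be the projection with label $\xi$, or zero if $\xi$ is not a label.

Take $e_1\in S^c$ and $e_2\in S^{-c}$, and let $e_3,e_4$ have labels $\xi,\eta$. For a parameter $w$ put

$$k_1=w\eta-\xi,\quad k_2=w-1,\quad k_3=1+\xi,\quad k_4=-w(1+\eta).$$

Then $\sum k_i=\sum\nu_i=0$. For $il=13,23,12$, the operator $\nu_{il}-k_{il}\Lambda$ acts on $\mathfrak d_z$ as

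$$(c-z)w\eta-(c+z),\qquad(c-z)\xi-(c+z)w,\qquad(c-z)k_1-(c+z)k_2.$$

For generic $w$ these are nonzero, except for the last one when $\xi=\eta$ and $z=c_3$. In that case $q_{34}=0$, and $q_{12}\in\mathfrak d_c+\mathfrak d_{-c}$ by (3.5). So Step 4 applies.

The polynomial $\sum F_ik_i^n$ in $w$ is nonzero. Otherwise its coefficients of $w$ and $w^2$ would give

$$F_1\eta\xi^{n-1}=-F_2=F_1\eta^2\xi^{n-2}.$$

As $|F_1|=|F_2|\ne0$, this forces $\eta=\xi$ and $|\xi|=1$, which is impossible. Hence $\mathcal A_4=0$. By multilinearity this remains true when the $e_i$ are not eigenvectors of $F$.

Now take $e_1=a^c$ and $e_2=a^{-c}$, with $a\in S$ real. Let $N_\pm$ be the compression of $\operatorname{ad}a^{\pm c}$ to $\mathfrak d'$. Put $Y(a)=[a^c,a^{-c}]$ and $Y_\pm=\Pi_{\pm c}Y(a)$.

In the term of (3.7) containing $R_{23}$, the intermediate speed $c$ is removed by the factor $\Lambda-c$, and the speed $-c$ by (3.4). The same holds for $R_{13}$, with $c$ and $-c$ exchanged. Dividing (3.7) by $c_3-c$, we obtain

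$$\Pi^\eta\Big[\sum_\mu\frac{\mu\,N_-\Pi^\mu N_+}{w\eta-\mu}-\sum_\mu\frac{\xi\,N_+\Pi^\mu N_-}{w\mu-\xi}+\frac{\operatorname{ad}Y_+}{w-1}+\frac{\xi\operatorname{ad}Y_-}{w\eta-\xi}\Big]\Pi^\xi=0.$$

The residue at $w=\mu/\eta$ gives

$$\Pi^\eta\big(N_-\Pi^\mu N_+-N_+\Pi^{\xi\eta/\mu}N_-+\delta_{\mu\eta}\operatorname{ad}Y_++\delta_{\mu\xi}\operatorname{ad}Y_-\big)\Pi^\xi=0. \tag{3.9}$$

### Step 6. Positivity

Choose an orthonormal basis of eigenvectors of $\Lambda$ for the positive speeds in $\mathfrak d'$, and complete it by its image under $\tau$. The operator $N_+$ is skew for the form $\operatorname{diag}(\mathbf 1,-\mathbf 1)$, and $N_-=\tau N_+\tau$. Hence

$$N_+=\begin{pmatrix}L&N\\N^T&L'\end{pmatrix},\qquad N_-=\begin{pmatrix}L'&N^T\\N&L\end{pmatrix}.$$

Since $a^c-a^{-c}$ lies in the abelian ideal $\mathfrak g^*=\ker(\tau+1)$, the difference $N_+-N_-$ annihilates $\mathfrak g^*\cap\mathfrak d'$. This says that $L-L'=N-N^T$.

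For $Y\in\mathfrak d$, let $\sigma(Y)$ be the trace of the lower left block of the compression of $\operatorname{ad}\Pi_{-c}Y$. In (3.9) put $\eta=1/\xi$, sum over $|\xi|>1$ and $|\mu|>1$, and take the trace of the lower left block. The result is $\operatorname{tr}(NL-L'N)+\sigma(Y(a))=0$, that is,

$$\sigma(Y(a))=\tfrac12\sum_{i,j}(N_{ij}-N_{ji})^2. \tag{3.10}$$

*Claim. If $\sigma(Y(a))=0$, then $N_\pm$ preserve every $\mathfrak d_x\subset\mathfrak d'$.*

By (3.10) we have $N=N^T$, so $N_+=N_-$. Call two distinct labels $\xi,\mu$ *linked* if $\Pi^\mu N_+\Pi^\xi\ne0$. This relation is symmetric. Because the form is definite on each eigenspace, it is equivalent to $\Pi^\xi N_+\Pi^\mu N_+\Pi^\xi\ne0$.

By (3.9) with $\eta=\xi$, if $\xi$ is linked to $\theta\xi$, then it is linked to $\xi/\theta$. Repeating the argument shows that every $\xi/\theta^j$ is a label. There are finitely many labels, so $\theta=-1$, which means that the two speeds have product $c^2$. For positive speeds this is excluded by (3.6). For negative speeds it is then excluded by $N_+=\tau N_+\tau$. The claim follows.

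It remains to verify the hypothesis of the claim. By (3.5), $S$ is a subalgebra of $\mathfrak g$ and $Y(a)\in\mathcal MS\subset\mathfrak g^*$. Explicitly, $Y(a)(b)=2c\,\mathcal M([a,b],a)$. For an orthonormal basis $a_i$ of $S$, write $\sum_iY(a_i)=\mathcal Ma_0$ with $a_0\in S$. Then

$$\mathcal M(a_0,b)=-2c\operatorname{tr}(\operatorname{ad}b|_S)\qquad(b\in S).$$

So $a_0$ is orthogonal to $[S,S]$, and $Y(a_0)=0$. The claim applies to $a_0$. Since $\Pi_{-c}\mathcal Ma_0$ is a multiple of $a_0^{-c}$, it gives $\sigma(\mathcal Ma_0)=0$. Thus the nonnegative numbers $\sigma(Y(a_i))$ have sum zero, and the claim applies to every $a_i$.

We conclude that $T(S^c,\mathfrak d_x,\mathfrak d_y)=0$ for distinct $x,y\ne\pm c$. Together with (3.3) and (3.4), this makes $S^c$ a free family. The contradiction proves Theorem 1(a).

## IV. LAX PAIRS FOR THE SMK EQUATIONS

### Case 1. No free family

Suppose that a proper pair exists, and let $\nabla$ be the operator in (iii). A differential module over a field of characteristic zero with nonzero derivation has a cyclic vector [15]. Thus some $e,\nabla e,\dots,\nabla^{d-1}e$ is a basis, and $\nabla^de=\sum_{j=1}^db_j\nabla^{d-j}e$.

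By (iii), $r=\max_j(-\operatorname{ord}_\lambda b_j)/j$ is positive. Replacing $\lambda$ by a root, we may take $r$ to be an integer. In the basis $\lambda^{rj}\nabla^je$, the matrix of $\nabla$ is $\lambda^{-r}(Z+O(\lambda))$, where $Z$ is a companion matrix that is not nilpotent.

Shrink the domain so that the eigenvalues $\mu$ of $Z$ are holomorphic. Extend the scalars to formal Laurent series in $\lambda$, each of whose coefficients is meromorphic in finitely many $J_k$. Put $Z$ in block form by eigenvalue. A change of basis $1+\lambda^jZ'$ alters the $j$-th coefficient by $[Z,Z']$. The off-diagonal blocks can therefore be removed order by order, and the module splits into $\nabla$-invariant parts $\mathfrak s_\mu$.

A linear map that commutes with $\nabla$ vanishes if its source and target have different leading eigenvalues, because its lowest coefficient intertwines the leading matrices. Applied to the off-diagonal blocks of the other operator, this shows that each $\mathfrak s_\mu$ is invariant under both $\nabla_s$ and $\nabla_t$. Applied to the bracket, it shows that $[\mathfrak s_\mu,\mathfrak s_{\mu'}]\subset\mathfrak s_{\mu+\mu'}$.

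Choose a nonzero $\mathbb Q$-linear function $\ell$ from the rational span of the eigenvalues to $\mathbb Q$. Multiplication by $\ell(\mu)$ on $\mathfrak s_\mu$ is a derivation of a simple Lie algebra. It therefore equals $\operatorname{ad}X$, where $X\ne0$ and $\nabla_sX=\nabla_tX=0$.

In a basis $g$ adapted to the splitting, $\nabla_s=D_s-\tilde U$ with $\tilde U=g^{-1}(\operatorname{ad}U)g-g^{-1}D_sg$. Let $\tilde U_\mu$ be its blocks. The traces of the blocks of (1.1) show that $h=\sum\ell(\mu)\operatorname{tr}\tilde U_\mu$ is a series of conserved densities. Under a variation of $J$,

$$\delta\tilde U=g^{-1}(\operatorname{ad}\delta U)g+[\tilde U,g^{-1}\delta g]-D_s(g^{-1}\delta g).$$

So $\delta h=(X,\delta U)$ modulo total derivatives, where $(\,,)$ is the Killing form. Integration by parts gives $\delta h/\delta J=(X,\chi)$.

By Theorem 1(a), the variational derivatives of all conserved densities are spanned by finitely many polynomials $G_l$. Hence there are constant Laurent series $\alpha_l$ with

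$$(X,\nabla_s^i\nabla_t^j\chi)=\sum_l\alpha_lD_s^iD_t^jG_l\qquad(i,j\ge0). \tag{4.1}$$

Regard (4.1) as a linear algebraic system for $(X,\alpha)$. Its coefficients lie in $\mathbb L$, so it has a solution over $\mathbb L$ with $X\ne0$. Its solution space over $\mathbb L$ is invariant under $(\nabla_s,D_s)$ and $(\nabla_t,D_t)$.

The solutions with $\alpha=0$ form an invariant subspace of $\mathfrak s\otimes\mathbb L$. This is not the whole space, by (i), so it is zero, by (ii). Thus $\alpha$ determines $X$. The admissible $\alpha$ form a space stable under $D_s$ and $D_t$, so its reduced echelon basis is constant. One of these basis vectors corresponds to an $X\ne0$ with $\nabla_sX=\nabla_tX=0$. This $X$ spans an invariant line, contrary to (ii). Theorem 1(b) is proved.

There is a direct consequence for inverse scattering. Suppose that $U,V$ satisfy (i) and (ii), are polynomial in the $J_k$, and are meromorphic on a compact connected spectral curve. *Then the Floquet multipliers of $\psi_s=(\operatorname{ad}U)\psi$ are independent of $\lambda$, for every periodic analytic $J(s)$.*

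Indeed, define $U_k$ by $\partial_s^k\psi=U_k\psi$. Each pole is removable, and $D_s$ does not raise the order of a pole in $\lambda$. The $U_k$ therefore have poles of order bounded independently of $k$. By analyticity in $s$, the same bound holds for the fundamental matrix, and so for all powers of the monodromy. The multipliers are then bounded on the compact curve, and their symmetric functions are constant.

### Case 2. A free family

Let $W\subset\mathfrak d_c$ be free, let $\bar u=0$, and let $J_W$ be the orthogonal projection of $J$ on $W$. For $\varphi=\langle J_W,J_W\rangle$ we have

$$D_c\varphi=2\sum_{x\ne c}(x-c)\langle[\Pi_xJ,J_W],J\rangle=0.$$

Each term vanishes because (2.5) lets us replace its last $J$ by $J_W+\Pi_xJ$. Every power of $\varphi$ is therefore conserved, and

$$U=\begin{pmatrix}0&1\\\varphi+\lambda^{-1}&0\end{pmatrix},\qquad V=cU \tag{4.2}$$

satisfies (1.1) and (i).

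The adjoint linear problem is $f_{sss}=4(\varphi+\lambda^{-1})f_s+2\varphi_sf$. Its matrices $U_k$ have poles of unbounded order, which gives (iii).

An invariant plane has an invariant orthogonal line, and an invariant line gives $y\in\mathbb L$ with

$$y_{ss}+3yy_s+y^3=4(\varphi+\lambda^{-1})y+2\varphi_s.$$

If $y$ has order $k\ge0$, only $y_{ss}$ contains $J_{k+2}$. If $y$ is independent of the fields, only $\varphi_s$ contains $J_1$. Both are impossible, so (ii) holds. This completes the proof of Theorem 1.

The pair (4.2) encodes only the transport of $\varphi$. Cases 2 and 3 of the next section treat the remaining motion of the rod.

## V. SPECIALIZATION OF THE CRITERION

Regard $\mathcal M$ and $\mathcal K$ as left-invariant metrics. Call $S\subset\mathfrak g$ *parallel* if it is a sum of subspaces of the $\mathfrak g_c$ and defines a parallel distribution for both metrics. Let $a\in S$, $b\perp S$ and $d$ be eigenvectors with positive speeds $x,y,z$. By Koszul's formula, the condition is

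$$f_1+f_2-f_3=0,\qquad x^2f_1+y^2f_2-z^2f_3=0. \tag{5.1}$$

*If $S^c$ is a free family, then $S$ is parallel.* To see this, we may take $x=c>0$. By (2.5), $cf_1+y'f_2+z'f_3=0$ for all $y'=\pm y$ and $z'=\pm z$ such that $z'\ne c$ and $z'\ne y'$. There are four possibilities:

- If $z\ne y$ and $z\ne c$, then $f_1=f_2=f_3=0$.
- If $z=c\ne y$, then $f_2=0$ and $f_1=f_3$.
- If $z=y\ne c$, then $f_1=0$ and $f_2=f_3$.
- If $z=y=c$, then $f_1+f_2=f_3$.

In each of them (5.1) holds.

### Case 1. The general rod

With the metric $\mathcal M$, the group $SE(3)$ is the Riemannian product of $SO(3)$ and Euclidean space. The first factor has irreducible restricted holonomy. Otherwise de Rham's theorem [16] would make its universal cover $S^3$ a product.

A parallel $S$ is therefore the sum of a space of translations and either all or none of the rotations. Its translations are constant in both the director frame and the laboratory frame, so they too are all or none.

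If $S\ne0,\mathfrak g$, then $S$ and $S^\perp$ are the rotations and the translations, in some order. They are orthogonal for $\mathcal K$, so $B=0$. Koszul's formula for $\mathcal K$, with a rotation $a$ and translations $b,d$, gives

$$C(a\times d,b)+C(a\times b,d)=0.$$

So $C$ is scalar, and (2.6) holds. If instead the free family has $S=\mathfrak g$, then $\mathcal K=c^2\mathcal M$, and (2.6) holds again.

Conversely, let $B=0$ and $C=c^2\rho\mathbf 1$. If $b$ is a translation and $e\in\mathfrak d_x$, with $x\ne c$, has rotational part $a$, then $[b^c,e]=(b\times a)^c$. The translations thus form a free family. This proves the first assertion of Theorem 2. The list of densities is derived in Appendix B.

In particular, any twist-stretch coupling rules out a proper Lax pair for DNA. So does any difference between the shear and extension moduli. This includes the transversely isotropic rods of [2, Subcase 1.1] with $C_1\ne C_3$, although their statics can be solved in elliptic functions.

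### Case 2. A strand of frames

For $\mathfrak g=\mathfrak{so}(3)$, the same holonomy argument shows that a free family requires $A=c^2I$. With $\bar\Omega=0$ this is exactly Cherednik's model, which has an elliptic Lax pair [5]. No other positive definite $A$ and $I$ admit a proper Lax pair, whatever the intrinsic curvature and twist.

### Case 3. A rod with a free centerline

Suppose that (2.6) holds and $\bar\Gamma=0$. Then $\gamma\times p=\Gamma\times P=0$. The centerline obeys $\mathbf r_{tt}=c^2\mathbf r_{ss}$, and the directors independently obey the equations of Case 2. For $\bar\Omega=0$, the director equations have a proper Lax pair exactly when $A$ is proportional to $I$.

## VI. CONCLUSIONS

(1) Unless $B=0$ and $C$ is scalar, the SMK equations with constant positive quadratic energies have no proper Lax pair and only finitely many independent conserved densities. This holds for all intrinsic strains.

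(2) If, in addition, at most one positive wave speed is repeated, only the classical densities are conserved.

(3) For zero intrinsic strain, and for every Lie algebra, three conditions are equivalent: the existence of a proper Lax pair, of infinitely many independent conserved densities, and of a free family.

The densities and Lax pairs treated here depend on the director-frame variables and their derivatives, with no explicit $s$ or $t$. We have not settled the exceptional moduli (2.6) when $\bar\Gamma\ne0$, nor the constrained Kirchhoff rod.

## APPENDIX A

We show that, under (G), every conserved density is equivalent to a polynomial. Write $\equiv$ for equality modulo polynomials in the $J_k$.

**Lemma.** *Let $f$ be a vector function of finitely many $J_k$ with $D_cf\equiv\mathcal Bf$. Suppose that the matrix $\mathcal B$ is affine in $J$ and independent of $\Pi_cJ$. Then $f\equiv0$.*

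*Proof.* Let $\partial_k(e)$ be the derivative with respect to $J_k$ in the direction $e$, so that

$$D_c=\sum_k\partial_k\big((\Lambda-c)J_{k+1}+D_s^kQ\big).$$

If $f\not\equiv0$, let $k$ be the largest index for which some $\partial_k(e)f\not\equiv0$. Let $\mathfrak D$ be the Lie algebra of vector fields $X$ with polynomial coefficients such that $Xf\equiv0$. It contains all fields that involve only the $\partial_i$ with $i>k$. If $X\in\mathfrak D$ and $X\mathcal B=0$, then $[X,D_c]\in\mathfrak D$.

For $e\in\mathfrak d_x$ with $x\ne c$, define

$$X_{k+1}(e)=\partial_{k+1}(e),\qquad X_{j-1}(e)=\frac{[X_j(e),D_c]}{x-c}\quad(j\ge1).$$

By induction these fields lie in $\mathfrak D$ and have the form

$$X_j(e)=\partial_j(e)+\sum_{i>j}\partial_i(\text{polynomial of weight}\le i-j). \tag{A.1}$$

In particular $\partial_k(e)\in\mathfrak D$. We reach a contradiction by applying (G) to

$$\mathfrak n=\{e''\in\mathfrak d_c:\partial_k(e'')\in\mathfrak D\}.$$

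For $e''\in\mathfrak n$, we have $[\partial_k(e''),D_c]=\partial_k(Q'(J)e'')$ up to terms with $i>k$. The bracket of $X_0(e)$ with this field is $\partial_k(q(e,e''))$, up to such terms. So $\Pi_c[e,\mathfrak n]\subset\mathfrak n$.

Now let $e'\in\mathfrak d_y$, with $c,x,y$ distinct. If $k=0$, the hypothesis reads $\partial_0(\Pi_cQ)f\equiv\mathcal Bf$. Applying $\partial_0(e)\partial_0(e')$ gives $\Pi_cq(e,e')\in\mathfrak n$.

If $k\ge1$, consider the $\mathfrak d_c$-component of the coefficient of $\partial_k$ in $X_j(e)$. Its term containing $\Pi_yJ_{k-j-1}$ is $l_j\,\Pi_cq(e,\Pi_yJ_{k-j-1})$, where the recursion gives

$$l_k=0,\qquad(x-c)\,l_{j-1}=\binom kj-(y-c)\,l_j.$$

Hence $(y-c)l_0=1-\big(\frac{x-y}{x-c}\big)^k$. By (A.1), the bracket $[X_0(e),X_{k-1}(e')]$ has no terms with $i<k$, and its coefficient of $\partial_k$ is constant. The $\mathfrak d_c$-component of that constant is

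$$\Big(\frac1{y-c}-l_0\Big)\Pi_cq(e,e')=\frac1{y-c}\Big(\frac{x-y}{x-c}\Big)^k\Pi_cq(e,e').$$

So $\Pi_c[e,e']\in\mathfrak n$ in this case too. By (G), $\mathfrak n=\mathfrak d_c$, contrary to the choice of $k$. ∎

The variational derivative $G=\delta h/\delta J$ of a conserved density satisfies the adjoint linearized equation

$$D_tG=\Lambda D_sG-Q'(J)^TG. \tag{A.2}$$

Suppose that $G\not\equiv0$, and let $k$ be the largest index with $G'=\partial G/\partial J_k\not\equiv0$. Differentiating (A.2) with respect to $J_{k+1}$ gives $G'\Lambda\equiv\Lambda G'$. The off-diagonal blocks of $G'$ are therefore polynomial.

Differentiating with respect to $J_k$ gives, for $f=\Pi_cG'\Pi_c$,

$$D_cf\equiv-fQ_c-Q_c^Tf,\qquad Q_c=\Pi_cQ'(J)\Pi_c.$$

When $k=0$ there is a further term $\langle G,q(\cdot,\cdot)\rangle$, but it vanishes on this block because $q(\mathfrak d_c,\mathfrak d_c)=0$. For the same reason $Q_c$ is independent of $\Pi_cJ$. The Lemma now gives $G'\equiv0$, a contradiction.

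So $G$ is polynomial, and $h$ is equivalent to the polynomial conserved density $\int_0^1\langle G[\epsilon J],J\rangle\,d\epsilon$.

## APPENDIX B

We complete the proof of Theorem 2. Assume that (2.6) fails and that at most one $\mathfrak g_c$, $c>0$, has dimension greater than 1.

**Weight 3.** Here $n=2$ and $\Phi$ is skew, so $\Phi$ vanishes on every one-dimensional $\mathfrak g_x$. Thus $F=0$ on $\mathfrak d'$. The assumption $n\ge3$ was needed twice in Section III. In Step 3 it can now be replaced by $(x+c)^2>(x-c)^2$. In Step 5 the polynomial $F_1k_1^2+F_2k_2^2$ is nonzero at $w=0$, since $|\xi|\ne1$. So there is no density of weight 3.

**Weight 2.** Here $n=1$. For signed speeds $x$, write $Fa^x=(\Psi a)^x$ if $\varepsilon=1$, and $Fa^x=x(\Psi a)^x$ if $\varepsilon=-1$. The operator $\Psi$ is symmetric and preserves each $\mathfrak g_x$. For eigenvectors with eigenvalues $\Psi_i$, equation (3.2) says that the three points $(c_i^\varepsilon,\Psi_i)$ are collinear whenever $T\ne0$.

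Take eigenvectors $a,b,d$ with $\Psi_a\ne\Psi_b$, and suppose that $f_1,f_2,f_3$ are not all zero. Up to overall sign there are four choices of signs for the speeds. By (2.4), at least two of them give $T\ne0$, and any two differ by the reversal of one speed.

If the other two points were distinct, the line through them would contain the third point and its mirror image. It would then be horizontal, contrary to $\Psi_a\ne\Psi_b$. So $d$ shares its speed and eigenvalue with $a$ or with $b$, and $T=0$ when those two waves have opposite signs.

This gives $f_2=0$, $f_1=f_3$ in the first case, and $f_1=0$, $f_2=f_3$ in the second. Either way (5.1) holds, so each eigenspace of $\Psi$ is parallel. By Case 1 of Section V, $\Psi$ is scalar.

Hence $F$ is a combination of $1$ and $\Lambda$. These are the quadratic parts of the conserved densities

$$\tfrac12\langle J,J\rangle=m\cdot\Omega+p\cdot\Gamma,\qquad \tfrac12\langle J-\bar J,\Lambda(J-\bar J)\rangle=E+H.$$

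**Weight 1.** The density $\langle(a,\mu),J\rangle$ is conserved exactly when

$$\mu([u,v])+\mathcal K(u-\bar u,[a,u])-\mathcal M(v,[a,v])=0$$

for all $u,v$. The three terms must vanish separately. The first gives $\mu=0$, since $[\mathfrak g,\mathfrak g]=\mathfrak g$. The third forces $a$ to be a pure rotation that preserves $H$, and the second says that it preserves $E$. The density is then $a\cdot m$.

## REFERENCES

[1] J.C. Simo, J.E. Marsden and P.S. Krishnaprasad, Arch. Rational Mech. Anal. **104** (1988) 125.

[2] Y. Shi, W.M. McClain and J.E. Hearst, *A Lax pair for the dynamics of DNA modeled as a shearable and extensible elastic rod*, arXiv:nlin/0108042.

[3] D.D. Holm and R.I. Ivanov, *Matrix G-strands*, arXiv:1305.4010.

[4] F. Gay-Balmaz, D.D. Holm and T.S. Ratiu, *Integrable G-strands on semisimple Lie groups*, arXiv:1308.3800.

[5] I.V. Cherednik, *Relativistically invariant quasiclassical limits of integrable two-dimensional quantum models*, Theor. Math. Phys. **47** (1981).

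[6] N. Sochen, *Integrable generalized principal chiral models*, Phys. Lett. B **391** (1997) 374.

[7] J.H. Maddocks and D.J. Dichmann, *Conservation laws in the dynamics of rods*, J. Elasticity **34** (1994) 83.

[8] B.D. Coleman and J.-M. Xu, *On the interaction of solitary waves of flexure in elastic rods*, Acta Mech. **110** (1995) 173.

[9] V.E. Zakharov and E.I. Schulman, *On additional motion invariants of classical Hamiltonian wave systems*, Physica D **29** (1988) 283.

[10] A.V. Mikhailov and V.S. Novikov, *Perturbative symmetry approach*, J. Phys. A **35** (2002) 4775.

[11] C. Klimčík and P. Ševera, *Poisson-Lie T-duality and loop groups of Drinfeld doubles*, Phys. Lett. B **372** (1996) 65.

[12] A.B. Shabat and R.I. Yamilov, *Exponential systems of type I and Cartan matrices*, preprint, Ufa (1981).

[13] M. Marvan, *On the spectral parameter problem*, arXiv:0804.2031.

[14] V.G. Drinfeld and V.V. Sokolov, *Lie algebras and equations of Korteweg-de Vries type*, J. Soviet Math. **30** (1985) 1975.

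[15] M. van der Put and M.F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003), Ch. 2.

[16] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I (Interscience, 1963), Ch. IV.
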